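\documentclass[twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Thermal stability of Barrow holographic dark energy with general
infrared cutoff and interaction in nonflat Friedmann-Robertson-Walker Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a Universe of any spatial curvature, filled by
pressureless matter and Barrow Holographic Dark Energy (BHDE), can be
thermally stable. No form is assumed for the energy transfer $Q$ from BHDE
to matter. For any Barrow exponent $\Delta>0$ we prove that a stable big-bang
history with $Q\ge0$ needs an infrared cutoff $L$ which, at early times,
either stays away from zero or becomes negligible compared with the Hubble
radius. If the pressure does not exceed the energy density, this excludes the
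Hubble, apparent, particle and event horizons and the age cutoffs.
Among the curvature cutoffs $L^{-2}=\alpha H^2+\beta\dot H+\gamma k/a^2$,
which include the Ricci and Granda-Oliveros ones, exactly one survives:
$L^{-2}\propto3H^2+2\dot H+k/a^2$. For the apparent horizon we also include
radiation and find a necessary and sufficient condition for stability with
$Q\ge0$ up to a given redshift. For representative present-day densities,
stability over the whole past is possible for $\Delta\le3.4\times10^{-3}$ and
impossible for $\Delta\ge3.5\times10^{-3}$. Finally, we classify the stable
linear interactions and give, for every $\Delta$, a thermally and classically
stable model with a matter era, in which $Q$ changes sign once.
\end{abstract}
\maketitle

\section{Introduction}
\label{Intro}

The nature of the Dark Energy (DE) that drives the present acceleration of
the Universe is still unknown. In the holographic approach, its density is
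fixed by the entropy of a region whose size $L$ acts as an infrared (IR)
cutoff~\cite{Cohen,Li}. Barrow proposed that a fractal horizon of area $A$
carries the entropy~\cite{Barrow}
\be
\label{BE}
S_\Delta\propto A^{1+\Delta/2},\qquad 0\le\Delta\le1 .
\ee
The resulting model, Barrow Holographic Dark Energy (BHDE)~\cite{Saridakis},
has been studied with many cutoffs and many interactions $Q$ with Dark Matter
(DM); see~\cite{Review} for a recent review.

One way to select among these options is to ask that the cosmic fluid be
thermodynamically stable~\cite{Barboza,Bhandari,Zadeh}.
Luciano~\cite{Luciano} did so for BHDE in a nonflat
Friedmann-Robertson-Walker (FRW) Universe, with the apparent horizon as
cutoff and $Q=3b^2H(\rho_D+\rho_M)$. The Thermal Stability Condition (TSC)
of~\cite{Barboza,Bhandari} was found numerically to fail for the parameters
examined. The question was left open whether other cutoffs or more general
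interactions can make BHDE stable.

Related work has mostly examined the squared sound speed $v_s^2$ model by
model. Luciano and Gin\'e~\cite{LucGine} found $v_s^2<0$ for sample values of
a positive two-parameter interaction, and an early stable phase when
radiation is added. Regions with $v_s^2>0$ have been reported for the
Granda-Oliveros (GO) cutoff~\cite{Oliveros} and for linearly interacting
Tsallis holographic DE~\cite{Huang}. On the model-independent side, Duarte
\emph{et al.}~\cite{Duarte} proved that no differentiable equation of state
parameter $\omega\ge-1$ that is negative today obeys the TSC at all times.
Recently, Gonz\'alez-Daniel \emph{et al.}~\cite{Gonzalez} related the sign of
$Q$ to the jerk and to a specific heat when DE has the vacuum equation of
state.

In this work we answer the question of~\cite{Luciano}. It is not settled
by~\cite{Duarte} because, as we recall below, every stable fluid with
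negative pressure violates the TSC. We therefore work directly with the
positivity of heat capacities and compressibilities. The answer then depends
on the sign of $Q$. For $Q\ge0$, the sign favored by the Le Chatelier-Braun
principle~\cite{PavonWang} and adopted in~\cite{Luciano,LucGine}, we find an
obstruction that holds for arbitrary interaction, cutoff and curvature. It
leaves a single exception among the usual families of cutoffs. For the
apparent horizon we turn it into an optimal bound on $\Delta$, and we show
that a reversed energy flow removes it. To our knowledge, neither the
obstruction nor the bound has been obtained before.

The paper proceeds as follows. Section~\ref{Model} collects the equations of
BHDE and Sec.~\ref{Criterion} discusses the stability criterion. General
cutoffs are treated in Sec.~\ref{General} and the apparent horizon in
Sec.~\ref{Apparent}. Section~\ref{Conc} contains conclusions and outlook. We
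set $\hbar=c=k_B=G=1$.

\section{Barrow Holographic Dark Energy: a review}
\label{Model}

The entropy~\eqref{BE} gives the DE density~\cite{Saridakis}
\be
\label{rhoD}
\rho_D=CL^{\Delta-2},
\ee
with constant $C>0$. We take $0<\Delta\le1$ and write $\ep=\Delta/2$. The
cosmic fluid consists of BHDE and pressureless DM. Its density is
$\rho_T=\rho_M+\rho_D$, and its pressure $p$ is that of BHDE. The Friedmann
equations read
\begin{align}
\label{F1}
H^2+\frac{k}{a^2}&=\frac{8\pi}{3}\rho,\qquad \rho=\rho_T+\rho_r,\\
\label{F2}
\dot H-\frac{k}{a^2}&=-4\pi\left(\rho+p+p_r\right).
\end{align}
Here $\rho_r=3p_r\propto a^{-4}$ is a separately conserved radiation
density. As in~\cite{Luciano}, we set $\rho_r=0$ unless otherwise stated. We
normalize $a=1$ today, so that $k$ is any real number, and define
$\Omega_k=k/(aH)^2$. An index $0$ denotes present values.

The dark components exchange energy according to
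\be
\dot\rho_M+3H\rho_M=Q,\qquad \dot\rho_D+3H(\rho_D+p)=-Q .
\ee
Let $V=a^3$, and let a prime denote $d/dV$. For the comoving energies
$E_M=\rho_MV$, $E_D=\rho_DV$ and $E=E_M+E_D$, these equations become
\be
\label{cons}
E_M'=\frac{Q}{3H},\qquad E_D'=-p-\frac{Q}{3H},\qquad E'=-p .
\ee
By a \emph{history} we mean a solution with $H>0$, $\rho_M\ge0$ and
continuously differentiable $E_M$ and $E_D$. The interaction may depend on
any variables, locally or not. Whenever we construct a history,
$\rho a^2$ has a positive lower bound. A positive $k$ is then understood to
be small enough that $H$ does not vanish.

\section{Thermal stability of the cosmic fluid}
\label{Criterion}

This section uses only standard thermodynamics~\cite{Callen}. Let $U(S,V)$
be the internal energy at fixed particle number, with $T=U_S>0$ and
$p=-U_V$, where subscripts on $U$ denote partial derivatives. With
$\mathcal D=U_{SS}U_{VV}-U_{SV}^2$, the heat capacities and
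compressibilities are
\begin{align}
C_v&=\frac{T}{U_{SS}}, & C_p&=\frac{TU_{VV}}{\mathcal D},\nonumber\\
\kappa_S&=\frac{1}{VU_{VV}}, & \kappa_T&=\frac{U_{SS}}{V\mathcal D}.
\end{align}
They are all positive exactly when the Hessian of $U$ is positive definite.
The requirement $\delta^2U\ge0$ used in~\cite{Luciano} also admits the
semidefinite limit.

In a reversible adiabatic expansion $E(V)=U(S_0,V)$. Stability therefore
requires $E$ to be convex, that is,
\be
\label{stab}
p \text{ is a nonincreasing function of } V .
\ee
No stronger inequality follows from stability. Indeed, given any history with
$p'<0$ and constants $c_0,T_0>0$, the fundamental equation
\be
\label{U}
U(S,V)=E(V)+c_0T_0\left[e^{(S-S_0)/c_0}-1\right]
\ee
has this history as an adiabat. It gives $C_p=C_v=c_0>0$ and
$\kappa_T=\kappa_S=-1/(Vp')>0$. We thus call a history \emph{thermally
stable} if it obeys Eq.~\eqref{stab}, and strictly so if $p'<0$. In terms of
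the jerk $j=\dddot a/(aH^3)$, the Friedmann equations give
$4\pi\dot p=H^3(1+\Omega_k-j)$~\cite{Visser}, so the condition is
$j\ge1+\Omega_k$.

Let us compare this with the TSC. With $\omega_T=p/\rho_T=pV/E$, the TSC
demands that
\be
\label{TSC}
\omega_T-\frac{d\log|\omega_T|}{d\log V}=-1-\frac{Vp'}{p}
\ee
be nonnegative. If $p<0$ and $p'\le0$, however, the right-hand side is at
most $-1$. Hence the TSC fails for every stable fluid with negative pressure,
including those described by Eq.~\eqref{U}. The mismatch arises because
derivatives along the expansion are not partial derivatives at fixed $V$ or
$p$. Violation of the TSC therefore does not decide the stability of BHDE.

Our general argument needs only a weak consequence of stability, namely that
\be
\label{floor}
p\ge-\Pi\qquad (0<V\le1)
\ee
for some constant $\Pi>0$. This holds in each of the following situations.
\begin{itemize}
\item[(a)] The cosmic fluid is thermally stable. Then $p\ge p_0$ in the past.
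\item[(b)] BHDE is barotropic with $v_s^2=dp/d\rho_D\ge0$, and
$\rho_D\ge\rho_D^0$ in the past. Again $p\ge p_0$.
\item[(c)] BHDE is by itself a stable medium, which may exchange heat and
particles irreversibly with DM. Precisely, its energy density is a convex
function $e(\xi)$ of the entropy and particle densities
$\xi=(s,n_1,n_2,\dots)$, finite at $\xi=0$. Convexity then gives
$p=\xi\cdot\nabla e-e\ge-e(0)$.
\end{itemize}

\section{Stability of Barrow Holographic Dark Energy with general cutoff}
\label{General}

Throughout this section we consider a history on $0<V\le1$ such that
\begin{itemize}
\item[(H1)] $\rho_T\to\infty$ as $V\to0$;
\item[(H2)] the lower bound~\eqref{floor} holds;
\item[(H3)] $Q\ge0$ on some interval $0<V\le V_1$.
\end{itemize}
The noninteracting model is included in (H3).

\subsection{Arbitrary cutoff}

By Eqs.~\eqref{cons} and~\eqref{floor}, the function $E-\Pi V$ is
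nonincreasing. By (H1) it is positive at some small $V$. Hence $E$ has a
positive lower bound at all earlier times. The curvature term in
Eq.~\eqref{F1} is then negligible, and as $a\to0$
\be
\label{early}
\Omega_k\to0,\qquad H\ge c_1a^{-3/2},
\ee
for some $c_1>0$.

Let $x=\rho_D/\rho$ be the DE fraction, and suppose that $x\to0$ along some
sequence $V_n\to0$. By (H3), $E_M\le E_M(V_1)$ for $V\le V_1$. Therefore
$E_D=E_M\,x/(1-x)$ tends to zero along the sequence. On the other hand, (H2)
and (H3) give $E_D'\le\Pi$. Integrating from $V_n$ to $V$ and letting
$n\to\infty$, we obtain
\be
\label{bounded}
\rho_D\le\Pi\qquad(0<V\le V_1).
\ee
If there is no such sequence, $x$ has a positive lower bound at early times.
Then $L^{\Delta-2}$ exceeds a constant multiple of $H^2$, so that
\be
\label{subhorizon}
HL=O\!\left(H^{-\Delta/(2-\Delta)}\right)\longrightarrow0 .
\ee
We have proved the following.

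\medskip\noindent\textbf{Result 1.} \emph{Let $\Delta>0$ and assume
(H1)--(H3). For any cutoff, interaction and curvature, either
$L\ge(C/\Pi)^{1/(2-\Delta)}$ for all $V\le V_1$, or
Eq.~\eqref{subhorizon} holds. Thus, if $L\to0$ at the big bang while $HL$
does not tend to zero, stability in any of the senses (a)--(c) requires $Q<0$
at arbitrarily high redshifts.}
\medskip

The mechanism is the following. For a cutoff of horizon size, the Barrow
deformation makes $E_D$ start from zero with unbounded slope. If DM does not
supply this energy, it must come from the work $-p\,dV$. The pressure is then
unbounded below, which a stable fluid does not allow.

The assumption $\Delta>0$ is essential. For $\Delta=0$ and the apparent
horizon, $x$ is constant and $Q=-3H(1-x)p$~\cite{Zimdahl,Sheykhi}. Every
stable history with $p<0$ and $x<1$ then has $Q>0$.

\subsection{Horizon and age cutoffs}

To apply Result 1 to specific cutoffs, we add the mild assumption
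\begin{itemize}
\item[(H4)] $p\le\rho_T$ at early times.
\end{itemize}
The Friedmann equations give
\be
-\frac{\dot H}{H^2}=\frac32(1+\Omega_k)(1+\omega_T)-\Omega_k .
\ee
By (H1), (H2), (H4) and Eq.~\eqref{early}, it follows that
\be
\label{Hdot}
|\dot H|\le4H^2
\ee
for small $a$. Hence $H(\tilde a)\le H(a)(a/\tilde a)^4$ for $\tilde a<a$.

Consider the age $t=\int_0^a d\tilde a/(\tilde aH)$~\cite{Cai}, the conformal
age $\eta=\int_0^a d\tilde a/(\tilde a^2H)$~\cite{WeiCai} and the particle
horizon $a\eta$. The last inequality and Eq.~\eqref{early} imply
\be
\label{chain}
\frac{1}{4H}\le t\le a\eta\le\eta\le\frac{2\sqrt a}{c_1}.
\ee
All three lengths therefore satisfy
\be
\label{class}
L\to0,\qquad \liminf_{a\to0}HL>0,
\ee
which contradicts both alternatives of Result 1. The Hubble radius and the
apparent horizon $\tilde r_A=(H^2+k/a^2)^{-1/2}$ also obey
Eq.~\eqref{class}.

The future event horizon, when it exists, is $L=a(\eta_f-\eta)$, where
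$\eta_f$ is the final conformal time. Thus $L\sim\eta_fa$, and
Eq.~\eqref{class} follows from Eq.~\eqref{early}. In a curved Universe a
comoving distance $\chi$ is often replaced by the areal radius
$|\sin(\sqrt k\,\chi)/\sqrt k|$. For either horizon this tends to a positive
constant or is asymptotic to $\eta$, so Eq.~\eqref{class} still holds. It
also holds for any combination lying between constant multiples of the
smallest and the largest of the lengths above.

For the event horizon the obstruction can be located explicitly. From
$\dot L=HL-1$ and Eq.~\eqref{cons},
\be
\label{event}
\frac{Q}{3H}=-p-\frac{\rho_D}{3}\left(1+\Delta+\frac{2-\Delta}{HL}\right).
\ee
So Eq.~\eqref{floor} forces $Q<0$ whenever $\rho_D\ge3\Pi/(1+\Delta)$. This
conclusion is unchanged by radiation.

\subsection{Curvature cutoffs}

We now turn to the family
\be
\label{family}
L^{-2}=\alpha H^2+\beta\dot H+\gamma\frac{k}{a^2}.
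\ee
It contains the GO cutoff ($\gamma=0$)~\cite{GO} and the Ricci cutoff
($\alpha=2\beta=2\gamma$)~\cite{Gao}. By Eqs.~\eqref{early}
and~\eqref{Hdot}, $L^{-2}=O(H^2)$, which rules out Eq.~\eqref{subhorizon}.
Hence Eq.~\eqref{bounded} holds and $L^{-2}$ is bounded.

It follows that $E_D\to0$. Since $E_M$ is monotonic, $E_M$ and $E$ have a
common limit $E_*$ as $V\to0$. This limit is positive, because $E$ has a
positive lower bound. For $V\le V_1$ we have $E>E_M\ge E_*$, and so
\be
\label{mean}
-\Pi V\le\int_0^Vp\,d\tilde V=E_*-E(V)<0 .
\ee
The Friedmann equations turn Eq.~\eqref{family} into
\be
\label{identity}
L^{-2}+4\pi\beta p=\frac{4\pi}{3}(2\alpha-3\beta)\frac{E}{V}
+\frac{(\beta+\gamma-\alpha)k}{V^{2/3}} .
\ee
The integral of the left-hand side over $(0,V)$ is $O(V)$. On the right, the
first term is not integrable unless $2\alpha=3\beta$. The second term then
integrates to $3k(\gamma-\beta/2)V^{1/3}$, so its coefficient must vanish
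too. We are left with
\be
\label{special}
L^{-2}=\frac{\beta}{2}\left(3H^2+2\dot H+\frac{k}{a^2}\right)=-4\pi\beta p,
\ee
where $\beta>0$ by Eq.~\eqref{mean}.

This cutoff does admit stable histories. It gives $\rho_D=\mu P^{1-\ep}$,
with $P=-p$ and $\mu=C(4\pi\beta)^{1-\ep}$. Choose $E_*>0$ and
$P_1>\mu^{1/\ep}$, and then $\delta>0$ so small that
$\mu(1+\delta/P_1)<P_1^\ep$. Set
\begin{align}
P&=P_1+\delta\left(1-e^{-V}\right),\nonumber\\
\label{example}
E&=E_*+(P_1+\delta)V-\delta\left(1-e^{-V}\right).
\end{align}
Then $E'=P$ and $p'<0$. Since $VP'/P\le\delta/P_1$,
Eq.~\eqref{cons} yields
\be
\frac{Q}{3H}=P\left\{1-\frac{\mu}{P^{\ep}}
\left[1+(1-\ep)\frac{VP'}{P}\right]\right\}>0 .
\ee
Thus $E_M$ grows from $E_*$ and $\rho_M>0$. The history runs from matter
domination to a de Sitter phase and satisfies (H1)--(H4). It is the cosmic
fluid as a whole that is stable here, since $dp/d\rho_D<0$ for this cutoff.
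Collecting the above, we arrive at the following classification.

\medskip\noindent\textbf{Result 2.} \emph{Let $\Delta>0$, and let $L$ be the
particle horizon, the event horizon, the age, the conformal age or a member
of the family~\eqref{family}. A thermally stable history with $Q\ge0$
obeying (H1) and (H4) exists if and only if $L$ has the
form~\eqref{special} with $\beta>0$. In particular, none exists for the
Hubble, apparent horizon and Ricci cutoffs. For the GO cutoff one exists only
if $k=0$ and $\alpha=3\beta/2$.}
\medskip

This is compatible with positive values of $v_s^2$ over a limited range of
redshift, such as those found in~\cite{Oliveros}.

\section{Stability of Barrow Holographic Dark Energy with apparent horizon
cutoff}
\label{Apparent}

We now take $L=\tilde r_A$ and restore radiation. By Eq.~\eqref{F1},
\be
\label{x}
\rho_D=\lambda\rho^{1-\ep},\qquad
x=\frac{\Omega_D}{1+\Omega_k}=x_0\left(\frac{\rho}{\rho_0}\right)^{-\ep},
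\ee
where $\lambda=C(8\pi/3)^{1-\ep}$ and $\Omega_D=8\pi\rho_D/(3H^2)$. Curvature
drops out of all relations among $\rho$, $p$, $V$ and $Q/H$.\footnote{The
expression for $\dot\rho_D$ used in~\cite{Luciano} is the one for $L=H^{-1}$.
Our formulas agree with those of~\cite{Luciano} for $k=0$ and differ at order
$\Omega_k$. Result 2 covers both cutoffs.} Total energy conservation,
$V\rho'=-(\rho+p+p_r)$, gives
\be
E_D'=x\left[\ep\rho-(1-\ep)(p+p_r)\right].
\ee
Setting $u=1-(1-\ep)x>0$, we obtain from Eq.~\eqref{cons}
\be
\label{Qg}
\frac{Q}{3H}=-u\,(p+g),\quad
g(\rho,V)=\frac{x}{u}\left[\ep\rho-(1-\ep)p_r\right].
\ee
With $\sigma=p_r/\rho$, differentiation at fixed $V$ gives
\be
\label{grho}
\frac{\partial g}{\partial\rho}=\frac{\ep(1-\ep)\,x\,(1-x+\sigma)}{u^2},
\ee
which is positive for $x<1$.

\subsection{Nonnegative interaction}
\label{Bound}

Let us ask how far into the past stability and $Q\ge0$ can hold together.
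We specify the present state by $x_0$ and
\be
f_\Lambda=-\frac{p_0}{\rho_0},\quad f_m=\frac{\rho_T^0+p_0}{\rho_0},\quad
f_r=\frac{\rho_r^0}{\rho_0},
\ee
whose sum is one. We assume $f_\Lambda,f_m>0$ and $\rho_M^0>0$, and write
$y=1+z$.

A convex function lies above its tangent. Hence a stable history has
$E\ge E_0+p_0(1-V)$, or
\be
\label{tangent}
\frac{\rho}{\rho_0}\ge R(y)\equiv f_\Lambda+f_my^3+f_ry^4\ge1 .
\ee
Equality in the first step is the $\Lambda$CDM history $p=p_0$. If also
$Q\ge0$, Eqs.~\eqref{Qg} and~\eqref{grho} imply
\be
g(\rho_0R,V)\le g(\rho,V)\le-p\le-p_0 .
\ee
The inequality between the outer terms no longer involves the history. It
can be written as
\be
\label{sharp}
F\equiv\frac{x_0}{R^{\ep}}
\left[f_\Lambda+\ep f_my^3-\frac{1-4\ep}{3}f_ry^4\right]\le f_\Lambda .
\ee

Conversely, suppose that Eq.~\eqref{sharp} holds for $0\le z\le z_*$. By
Eq.~\eqref{Qg}, the $\Lambda$CDM history then has $Q\ge0$ in this range.
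Without radiation it also has $\rho_M>0$, because $x\le x_0<1$, and nothing
more is needed.

With radiation, $\rho_M$ may turn negative along this history, so we modify
it at early times. Assume $x_0<1-4\ep$. The ratio $\rho_r/\rho$ increases to
one toward the past. We can thus choose $V_2\le1$ such that $\rho_M>0$ on
$[V_2,1]$ and
\be
\label{switch}
\rho_r/\rho>4\ep
\ee
at $V_2$. Take $V_2=1$ if $f_r>4\ep$, and otherwise any point where
$4\ep<\rho_r/\rho<1-x_0$. If $V_2$ lies beyond $z_*$, we are done.

If not, continue into the past with $p=p_0+K(V_2-V)$ until $p$ first equals
$-g$. On this segment $p'<0$ and $Q\ge0$. For large $K$ the segment is
arbitrarily short, so $\rho_M>0$ and Eq.~\eqref{switch} persist. At all
earlier times set $Q=0$. Then $\rho_M\propto1/V$ stays positive, $\rho$ is
the unique positive root of $\rho-\lambda\rho^{1-\ep}=\rho_M+\rho_r$, and
$p=-g$. Since $\sigma\le(1-x)/3$ and $u\ge1-x$,
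\be
h\equiv-\frac{V\rho'}{\rho}=\frac{1-x+\sigma}{u}\le\frac43 .
\ee
Therefore $V\sigma'/\sigma=h-4/3\le0$, and Eq.~\eqref{switch}, i.e.
$\sigma>4\ep/3$, holds at all earlier times. Using Eq.~\eqref{grho}, we
conclude that
\be
Vp'=\frac{(1-\ep)x\rho}{u}\left(\ep h^2-\frac{4\sigma}{3}\right)<0 .
\ee
The history is thus stable back to $V=0$.

\medskip\noindent\textbf{Result 3.} \emph{For the apparent horizon cutoff, a
thermally stable history with $Q\ge0$ on $0\le z\le z_*$ and the given
present state exists only if Eq.~\eqref{sharp} holds throughout this range.
The condition is also sufficient if $f_r=0$ or $x_0<1-2\Delta$. The case
$z_*=\infty$ is included.}
\medskip

As an illustration, take $x_0=0.72$, close to the value $0.73/1.01$
of~\cite{Luciano}, together with $f_\Lambda=0.7$ and $f_r=9\times10^{-5}$.
At fixed $y$, $F$ is an exponential times an affine function of $\ep$, hence
log-concave where positive. If Eq.~\eqref{sharp} fails for two values of
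$\Delta$, it therefore fails between them.

At $z=2.36$, direct substitution gives $F\simeq0.702$ for $\Delta=0.063$ and
$F\simeq1.3$ for $\Delta=1$. Stability over the range of the Hubble data used
in~\cite{Luciano} thus requires
\be
\Delta<0.063 .
\ee
The best-fit value $\Delta=0.08$ of that work is excluded for every $Q\ge0$.
Lowering $f_\Lambda$ or raising $x_0$ only strengthens the exclusion.

At $z=12$ we find $F\simeq0.713$ for $\Delta=3.5\times10^{-3}$ and
$F\simeq9.3$ for $\Delta=1$. In the opposite direction, maximizing the
bracket in Eq.~\eqref{sharp} over $y$ gives, for $\ep<1/4$,
\be
F\le x_0\left(f_\Lambda+\frac{\ep f_my_c^3}{4}\right),\qquad
y_c=\frac{9\ep f_m}{4(1-4\ep)f_r}.
\ee
This upper bound increases with $\ep$ and is about $0.698$ at
$\Delta=3.4\times10^{-3}$. Stability with $Q\ge0$ over the entire past is
therefore
\be
\label{threshold}
\begin{aligned}
&\text{possible for}&\Delta&\le3.4\times10^{-3},\\
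&\text{impossible for}&\Delta&\ge3.5\times10^{-3}.
\end{aligned}
\ee

Radiation thus opens a narrow window that is absent in Result 2, but the
window is not viable. At nucleosynthesis $\rho/\rho_0\lesssim10^{36}$, so
Eq.~\eqref{x} gives $x>0.6$ for $\Delta<3.5\times10^{-3}$. The light element
abundances allow a DE fraction of only a few percent~\cite{Bean}. The problem
of early DE at small deformation is known for the Tsallis
model~\cite{Inconsistencies}.

\subsection{Linear interaction}

We next allow negative $Q$ and set $\rho_r=0$ again. Consider
\be
Q=3H\left(b_M\rho_M+b_D\rho_D\right),
\ee
whose background dynamics was studied in~\cite{Huang,Mamon,LucGine}. Define
\be
A=1-b_M,\qquad B=\frac{b_D}{\ep},\qquad\theta=\frac{\ep x}{u},
\ee
so that $1-\theta=(1-x)/u$. Equations~\eqref{x} and~\eqref{Qg} give
\begin{align}
1+\omega_T&=A-(A+B)\theta,\\
\rho\frac{d\theta}{d\rho}&=-\theta\left[\theta+\ep(1-\theta)\right].
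\end{align}
Take $b_M<1$ and consider the history that emerges from $\rho=\infty$, where
$\theta=0$. If $b_D<0$, then $\theta$ crosses one at finite $V$ and $\rho_M$
turns negative. If $b_D\ge0$, then $\rho$ decreases for all $V$ and $\theta$
sweeps the interval $(0,A/(A+B))$. Combining the last two equations, we find
\be
\label{cs}
\frac{dp}{d\rho}=(1-\ep)\,x\,v_s^2=-b_M-(1-\ep)(A+B)\,\theta(1-\theta).
\ee
Thermal and classical stability both require this to be nonnegative. The
supremum of $\theta(1-\theta)$ along the history is $1/4$ if $B\le A$, and
$AB/(A+B)^2$ otherwise.

\medskip\noindent\textbf{Result 4.} \emph{For $b_M<1$, $b_D\ge0$ and any
curvature, this history is stable at all times if and only if}
\be
\label{linear}
-\frac{b_M}{1-\ep}\ge
\begin{cases}
(A+B)/4, & B\le A,\\
AB/(A+B), & B\ge A.
\end{cases}
\ee
\medskip

The right-hand side is at least $A/4$, with equality at $b_D=0$. Stability
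thus requires
\be
b_M\le-\frac{2-\Delta}{6+\Delta},
\ee
and this threshold is attained. Since $\omega_T\to-b_M\ge1/7$ at early times,
these stable histories do not start from a matter era. For the choice
$b_M=b_D=b^2<1$ of~\cite{Luciano}, Eq.~\eqref{cs} shows that the fluid is
unstable at every redshift, for all $\Delta$ and $k$.

\subsection{Sign-changing interaction}

Without radiation, Eq.~\eqref{Qg} reads
\be
\label{Qrec}
Q=-3H\left(up+\ep\rho_D\right).
\ee
Each expansion history with $x\le1$ is thus produced by exactly one
interaction, an instance of the dark degeneracy~\cite{Kunz}. If the history
is stable and $p\le0$, then $0\le-up\le-p_0$ in the past. As $\rho\to\infty$,
stability therefore fixes the interaction to be
\be
\label{rigid}
Q=-\frac{3\Delta}{2}H\rho_D+O(H).
\ee

To realize this behavior, choose $\rho_\infty$ with
$x_\infty=\lambda\rho_\infty^{-\ep}<1$, and a constant
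$0<\nu\le(1-\ep)x_\infty$. Set
\be
\label{Qstable}
Q=3H\left[u\,\rho_\infty\left(\frac{\rho_\infty}{\rho}\right)^{\nu}
-\ep\rho_D\right].
\ee
Equation~\eqref{Qrec} gives $p=-\rho_\infty^{1+\nu}\rho^{-\nu}$. The cosmic
fluid then evolves as a generalized Chaplygin gas~\cite{Kamenshchik,Bento},
whose thermodynamic stability was studied in~\cite{Santos}:
\be
\rho^{1+\nu}=\rho_\infty^{1+\nu}
+\left(\rho_0^{1+\nu}-\rho_\infty^{1+\nu}\right)V^{-(1+\nu)} .
\ee
For $\rho_0>\rho_\infty$ we have $x<x_\infty$, so $\rho_M>0$. Moreover
$p'<0$, and
\be
v_s^2=\frac{\nu}{(1-\ep)x_\infty}
\left(\frac{\rho_\infty}{\rho}\right)^{1+\nu-\ep}\in(0,1).
\ee
Finally, $Q$ has the sign of $-p-g$. By Eq.~\eqref{grho} this strictly
decreases with $\rho$, from a positive value at $\rho_\infty$ to $-\infty$.

\medskip\noindent\textbf{Result 5.} \emph{For every $0<\Delta\le1$, the
interaction~\eqref{Qstable} gives a history from matter domination to a de
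Sitter phase that is strictly thermally stable and has $0<v_s^2<1$ at all
times. The energy transfer changes sign exactly once, from negative to
positive. As $\nu\to0$, the expansion approaches that of $\Lambda$CDM.}

\section{Conclusions and Outlook}
\label{Conc}

We have answered the question, raised in~\cite{Luciano}, of whether another
cutoff or interaction can make BHDE thermally stable. Table~\ref{Tab}
summarizes the answer. In a Universe of DM and BHDE where energy never flows
from DM to DE, no interaction stabilizes the horizon, age or Ricci cutoffs.
Among the curvature cutoffs, only the one fixed by the pressure,
Eq.~\eqref{special}, can be stabilized. If the flow may be reversed, the
apparent horizon model can be made stable for every $\Delta$. For nonpositive
pressure, its interaction must then have the early-time form~\eqref{rigid}.

\begin{table*}[t]
\begin{tabular}{|l|l|l|}
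\hline
IR cutoff & Interaction & Thermally stable history\\
\hline\hline
Hubble, apparent, particle, event, ages, Ricci & any $Q\ge0$ & none\\
\hline
$L^{-2}=\alpha H^2+\beta\dot H+\gamma k/a^2$ & some $Q\ge0$ &
iff $L^{-2}\propto3H^2+2\dot H+k/a^2$, $\beta>0$\\
\hline
apparent, with radiation, $x_0<1-2\Delta$ & some $Q\ge0$ &
iff Eq.~\eqref{sharp} holds\\
\hline
apparent & linear, $b_M<1$, $b_D\ge0$ & iff Eq.~\eqref{linear} holds\\
\hline
apparent & Eq.~\eqref{Qstable} & for every $\Delta$\\
\hline
\end{tabular}
\caption{Existence of thermally stable BHDE histories for $0<\Delta\le1$. The
first two rows assume (H1) and (H4). Radiation is included only in the third
row.}
\label{Tab}
\end{table*}

The proofs of Results 1 and 2 use only $0<\Delta<2$. They therefore also
apply to Tsallis holographic DE, $\rho_D\propto L^{2\delta_T-4}$, with
$1<\delta_T<2$.

The scope of these results should be kept in mind. They concern a fluid whose
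pressure is its equilibrium pressure. Bulk viscosity or a creation pressure
can evade Eq.~\eqref{floor}, and a field with the same background may have
stable nonadiabatic perturbations. The bounds on $\Delta$ are consequences of
stability and $Q\ge0$ for the stated present-day values, and are not fits to
data. We have included radiation only for the event and apparent horizons.

Two questions remain for future work. The first is to find the analogue of
Eq.~\eqref{sharp} for the other cutoffs. The second is to study the growth of
structure in the models~\eqref{example} and~\eqref{Qstable}, whose
backgrounds can be arbitrarily close to $\Lambda$CDM while their matter
density evolves differently.

\end{document}
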